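\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Critical points of automorphic forms]{On the distribution of critical points of automorphic forms in several variables and a valence formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Critical points of modular forms in one variable have been counted in fundamental domains, and modulo the group they are known to fill out curves. The arguments behind these results are one-dimensional.

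Here we treat an arbitrary Hermitian symmetric domain, of dimension $N$. We prove that a cusp form of weight $k$ has a positive average number of critical points per fundamental domain. This number equals the signed Euler characteristic of the complement of the divisor of the form, up to $O((1+k)^{N-1})$ times the covolume. For every automorphic form, cuspidal or not, the critical points equidistribute modulo the lattice on an explicit nonempty real analytic manifold. No smoothness or genericity is assumed. The method also gives an asymptotic B\'ezout theorem for $N$ quasi-automorphic forms on a compact quotient.
\end{abstract}
\maketitle

\section{Introduction}

The zeros of a modular form are permuted by the modular group and counted by the valence formula. Neither statement applies to its critical points, because the derivative is only quasimodular. Saber and Sebbar \cite{SS} showed that the critical points fall into infinitely many orbits; see \cite{ES} for the discriminant $\Delta$. For Eisenstein series they were located by Chen and Lin \cite{CL}, Gun and Oesterl\'e \cite{GuO}, Chen \cite{Chen} and Bonk \cite{Bonk}. Van Ittersum and Ringeling \cite{IR} counted them for all forms of level one with real coefficients. Our starting point is the following description for $E_6$.

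\medskip
\noindent{\bf Theorem A.} \cite{Chen} {\it Let $F_0$ be the standard fundamental domain of $\Gamma_0(2)$.
\begin{itemize}
\item[(1)] For $\gamma\in\Gamma_0(2)$, the domain $\gamma F_0$ contains one critical point of $E_6$ if $\gamma$ fixes $\infty$, and two otherwise.
\item[(2)] When moved into $F_0$, the critical points are dense in three smooth curves. These form the set where $\phi(\tau)=\tau+6E_6(\tau)/E_6'(\tau)$ is real or infinite.
\end{itemize}}
\medskip

This answers two questions: \emph{how many critical points are there per fundamental domain, and where do they lie modulo the group?} Both make sense for Hilbert, Siegel, Picard and orthogonal modular forms. In dimension $N$, however, one has to solve $N$ transcendental equations simultaneously. The solutions need not be isolated, and the boundary of a large ball is as large as its interior, so that boundary terms in a degree argument cannot be neglected. We know of no published result on these questions for $N>1$, and we study them here in every dimension.

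Let $\cD\subset\C^N$ be a Hermitian symmetric domain, realized as a Siegel domain of the first or second kind. Examples are $\mathbb{H}^N$ and the Siegel upper half-space. Let $G=\operatorname{Aut}(\cD)^\circ$, let $\Gamma\subset G$ be an irreducible lattice which is arithmetic or cocompact, and put $X=\Gamma\backslash\cD$. Write $\omega$ for the invariant Chern form of the canonical bundle and $\vol$ for the measure $\omega^N$. Let $B_T\subset\cD$ be the ball of radius $T$ about a fixed point, for the Bergman metric.

An \emph{automorphic form of weight $k\in\mathbb{Q}_{>0}$} is a holomorphic function $F\not\equiv0$ on $\cD$ such that, for some $m\ge1$ with $mk\in\mathbb{Z}$, the tensor $F^m(d\tau_1\wedge\dots\wedge d\tau_N)^{mk}$ is $\Gamma$-invariant and holomorphic at the cusps. Thus $k=w/2$ for a Hilbert modular form of parallel weight $w$, and $k=w/(g+1)$ for a Siegel modular form of weight $w$ and genus $g$. If $X$ is compact, every form counts as a cusp form.

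By a \emph{critical point} we mean a point where $dF=0$ and $F\ne0$. This leaves out the singular points of the divisor of $F$, which form an invariant set. A critical point is \emph{nondegenerate} if the Hessian of $F$ is invertible there. We denote the set of isolated critical points by $Z(F)$.

\subsection{The number of critical points}
Put $U_F=X\setminus\{F=0\}$, and let $\chi(U_F)$ be its orbifold Euler characteristic. Our main result is a valence formula for critical points.

\begin{theorem}\label{thm-number}
Let $F$ be a cusp form of weight $k$. Then the limit
\begin{equation}\label{density}
\kappa(F):=\lim_{T\to\infty}\frac{\vol X}{\vol B_T}\,\#\bigl(Z(F)\cap B_T\bigr)
\end{equation}
exists, and it has the following properties.
\begin{itemize}
\item[(1)] $0<\kappa(F)<\infty$.
\item[(2)] For a constant $C_{\cD}$ depending only on $\cD$,
\[
\bigl|\kappa(F)-(-1)^N\chi(U_F)\bigr|\le C_{\cD}\,(1+k)^{N-1}\vol X .
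\]
\end{itemize}
\end{theorem}

\begin{remark}
Suppose that $X$ is a compact manifold with torsion-free $\Gamma$, and that the divisor $D$ of $F$ is smooth and reduced. Then
\[
(-1)^N\chi(U_F)=\sum_j c_{N-j}(\Omega^1_X)\,D^j .
\]
The Chern forms are $G$-invariant, so for $k\ge1$ we obtain
\[
\kappa(F)=k^N\vol X\,\bigl(1+O(1/k)\bigr),
\]
uniformly in $F$ and $\Gamma$.

For $F=\Delta$ we have $-\chi(U_F)=\vol X=\frac16$. The main term then predicts $\frac1{2\pi}$ zeros of $E_2$ per unit of hyperbolic area, which agrees with Sebbar's count \cite{Se}.

Theorem \ref{thm-number}-(2) is an automorphic counterpart of Varchenko's formula for the number of critical points of a product of powers of linear functions. That formula was proved by Orlik and Terao \cite{OT} and extended to very affine varieties by Huh \cite{Huh}.
\end{remark}

The method also applies to systems which are not gradients. Let $\mathcal{K}(\tau)$ be the Bergman kernel of $\cD$ on the diagonal. Suppose that $P(\tau,p)$ is holomorphic on $\cD\times\C^N$, that it is a polynomial of degree at most $d$ in $p$, and that $P(\tau,\partial\log\mathcal{K})$ transforms with weight $k$. The latter function is nearly holomorphic in the sense of Shimura \cite{Sh}. We call $f(\tau)=P(\tau,0)$ a \emph{quasi-automorphic form} of weight $k$ and depth at most $d$.

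\begin{theorem}\label{thm-bezout}
Let $X$ be compact. For $1\le i\le N$, let $f_i=P_i(\cdot,0)$ have integral weight $k_i\ge1$ and depth at most $d_i$. Assume that $dP_1\wedge\dots\wedge dP_N$ vanishes identically on no component of $\{P_1=\dots=P_N=0\}$. Then the isolated common zeros of $f_1,\dots,f_N$ have a density $\kappa$ in the sense of \eqref{density}, and
\[
\Bigl|\kappa-\vol X\prod_i k_i\Bigr|\le C_{\cD}\Bigl(\prod_i(k_i+d_i)-\prod_ik_i\Bigr)\vol X .
\]
\end{theorem}

\begin{remark}
In depth zero this is B\'ezout's theorem. In general it produces infinitely many common zeros once $\sum d_i/k_i$ is small in terms of $\cD$. Solvability of such systems belongs to the circle of existential closedness problems. For the $j$-function, see \cite{As} for systems without derivatives and \cite{AEM} for one equation with derivatives. We do not settle solvability for arbitrary depths. For critical points, no condition on the weight is needed.
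\end{remark}

\subsection{The location of critical points}
Let $S=G\cdot\infty$ be the Shilov boundary of $\cD$ in its compact dual. For $\tau\in\cD$, let $m_\tau$ be the probability measure on $S$ invariant under the stabilizer of $\tau$. For $C=g^{-1}\infty\in S$ put
\[
F_C(\tau)=F(\tau)J_g(\tau)^{-k},
\]
where $J_g$ is the Jacobian. This function is determined by $C$ up to a constant factor, and for $g\in\Gamma$ it is a multiple of $F(g\tau)$.

We will see that a point $\tau$ is critical for at most one $F_C$, and we then write $C=\phi(\tau)$. For Hilbert and Siegel modular forms of classical weight $w$ one has, respectively,
\[
\phi(\tau)=\Bigl(\tau_j+\frac{wF}{\partial_jF}\Bigr)_j,\qquad \phi(\tau)=\tau+wF\cdot(\partial F)^{-1},
\]
where $\partial F=\bigl(\frac{1+\delta_{ij}}2\partial_{ij}F\bigr)$. So $\phi$ generalizes the function in Theorem A. Define
\[
\cC_F:=\{\tau\in\cD\mid \tau\text{ is a nondegenerate critical point of some }F_C,\ C\in S\}.
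\]
It carries the measure $\mu_F$ given by $d\mu_F(\tau)=dm_\tau(\phi(\tau))$; see \eqref{mu} for the precise meaning.

\begin{theorem}\label{thm-location}
Let $F$ be any automorphic form of positive weight.
\begin{itemize}
\item[(1)] $\cC_F$ is a nonempty $\Gamma$-invariant real analytic submanifold of $\cD$, and $\phi:\cC_F\to S$ is a local diffeomorphism.
\item[(2)] For every continuous function $\psi$ of compact support on $X$,
\[
\lim_{T\to\infty}\frac{\vol X}{\vol B_T}\sum_{\tau\in Z(F)\cap B_T}\psi(\tau)=\int_{\Gamma\backslash\cC_F}\psi\,d\mu_F .
\]
\item[(3)] The images in $X$ of the nondegenerate critical points of $F$ form a dense subset of $\Gamma\backslash\cC_F$. In particular they are Zariski dense in $X$.
\end{itemize}
\end{theorem}

\begin{remark}
For a tube domain, $\cC_F$ is totally real of dimension $N$. Theorem \ref{thm-location} includes the Hilbert and Siegel Eisenstein series. For such non-cuspidal forms we do not estimate the number of critical points which escape to the cusps. This is why Theorem \ref{thm-number} is stated for cusp forms.
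\end{remark}

Two ideas replace the argument principle. First, $\cC_F$ lies in the distinguished boundary of a compact subset of an affine variety, so the maximum principle forces it to be nonempty. This adapts the classical description of the Shilov boundary of an analytic polyhedron. Second, $m_\tau$ is a Monge--Amp\`ere measure. The Chern--Levine--Nirenberg inequality lets us exchange it for a Thom form, with an error of lower order in the weight.

Section \ref{sec-map} constructs $\phi$ and proves the compactness on which the later arguments depend. Section \ref{sec-dist} deduces equidistribution from a theorem of Gorodnik and Oh. Section \ref{sec-exist} shows that the limit measure is not zero and completes the proof of Theorem \ref{thm-location}. Theorems \ref{thm-number} and \ref{thm-bezout} are proved in Section \ref{sec-top}.

\section{The equivariant map}\label{sec-map}

All our statements are compatible with passage to a subgroup of finite index. We therefore take $\Gamma$ to be torsion-free, and neat if it is arithmetic. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

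We work in the Harish-Chandra realization $\cB\subset\C^N$ of $\cD$. Let $\cB^*$ be its complex conjugate, on which $G$ acts by $g\cdot c=\overline{g\bar c}$. We use the following standard facts; see \cite{Loos}.

\begin{itemize}
\item[(F1)] $\cB$ is the open unit ball of a norm $|\cdot|_{\rm sp}$, and we use the same symbol for the conjugate norm. The stabilizer $K$ of $0$ acts linearly and contains the scalars $e^{i\theta}$. Elements of $G$ extend holomorphically across $\partial\cB$.
\item[(F2)] The Bergman kernel is a multiple of $Q(z,\bar w)^{-1}$, where $Q$ is a polynomial without zeros on $\cB\times\overline{\cB^*}$. We have
\[
Q(z,c)=1-\langle z,c\rangle+O(|z|^2),\qquad Q(gz,gc)=J_g(z)\,Q(z,c)\,\overline{J_g(\bar c)},
\]
where $\langle z,\bar w\rangle$ is a Hermitian inner product.
\item[(F3)] The Shilov boundary of $\cB^*$, which we identify with $S$, is a single $K$-orbit and a quotient of $G$ by a parabolic subgroup. It is a real analytic \emph{generic} submanifold, meaning that $T_cS+iT_cS=\C^N$. Every point of $\overline{\cB^*}\setminus S$ is the center of an affine disc contained in $\overline{\cB^*}$.
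\item[(F4)] The partial Cayley transform $\mathbf{c}_e$ attached to a tripotent $e$ has Jacobian proportional to $Q(z,\bar e)^{-1}$. For a maximal tripotent it maps $\cB$ onto $\cD$, and then $\bar e\in S$ is the point $\infty$.
\end{itemize}

In particular $\omega=-dd^c\log Q(z,\bar z)$.

Let $\cA$ be the bundle of $(1,0)$-covectors $\zeta$ on $\cB$. We give it the complex structure in which
\[
z\quad\text{and}\quad p=\zeta-\partial\log Q(z,\bar z)
\]
are holomorphic coordinates. By (F2), the natural action of $G$ on $\cA$ is holomorphic. We write $|\zeta|$ for the Bergman length. Adding a hyperplane at infinity to each fiber gives $\bar\cA\cong\cB\times\mathbb{P}^N$.

\begin{lemma}\label{lem-beta}
There is a constant $A>0$, depending only on $\cD$, such that
\[
\beta:=A\omega+dd^c\log(1+|\zeta|^2)
\]
extends to a $G$-invariant K\"ahler form on $\bar\cA$.
\end{lemma}

\begin{proof}
The expression $|t|^2+|p+t\,\partial\log Q(z,\bar z)|^2$ is a Hermitian norm in $(t,p)\in\C^{N+1}$ which depends smoothly on $z$. Hence the second term of $\beta$ extends to a smooth invariant form on $\bar\cA$ which is positive on the fibers. For large $A$, the form $\beta$ is positive along the compact fiber over $0$. By invariance it is positive everywhere.
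\end{proof}

Define
\[
\xi(z,c):=\partial\log Q(z,\bar z)-\partial_z\log Q(z,c)\in\cA .
\]
This map is holomorphic and, by (F2), $G$-equivariant. Over $z=0$ it is the linear isomorphism $c\mapsto\langle\cdot,c\rangle$. So $\xi$ identifies $\cB\times\overline{\cB^*}$ with the closed unit ball bundle $\cA_1\subset\cA$ of an invariant norm, and it is biholomorphic between neighborhoods of these two sets. Let $\Phi$ be the second component of its inverse, so that $\Phi(\xi(z,c))=c$.

By a \emph{system} we mean a closed $\Gamma$-invariant analytic subset $V\subset\cA$ of pure dimension $N$. For $c\in S$, let $Z_c(V)$ be the set of isolated points of $V\cap\Phi^{-1}(c)$. Let $\cC(V)$ be the set of smooth points of $V$ in $\Phi^{-1}(S)$ at which $\Phi|_V$ is locally biholomorphic. Functions on $\cB$ are regarded as functions on $V$ through the base point $z$. We define a $\Gamma$-invariant measure on $\cC(V)$ by
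\begin{equation}\label{mu}
\int\psi\,d\mu_V:=\int_S\ \sum_{\xi(z,c)\in\cC(V)}\psi(\xi(z,c))\,\frac{dm_z}{dm_0}(c)\ dm_0(c).
\end{equation}

Now transport an automorphic form $F$ to $\cB$, and put
\[
\|F\|^2=|F|^2Q(z,\bar z)^k,\qquad \zeta_F=\tfrac1k\partial\log\|F\|^2,\qquad F_c(z)=F(z)Q(z,c)^k .
\]
For $c\in S$ these are the functions $F_C$ of the introduction, by (F2) and (F4). In particular $F_\infty$ is the original function on $\cD$. Off the divisor of $F$, the covector $\zeta_F$ is the holomorphic section $p=\frac1k\partial\log F$ of $\cA$. It does not change when $F$ is replaced by a power. Moreover,
\begin{equation}\label{zeta}
\zeta_F(z)=\xi(z,c)+\tfrac1k\partial\log F_c(z).
\end{equation}

Set $\cP=\zeta_F^{-1}(\cA_1)$ and $\phi=\Phi\circ\zeta_F$, which is holomorphic near $\cP$. By \eqref{zeta}, for $c\in\overline{\cB^*}$ a point $z$ is critical for $F_c$ exactly when $z\in\cP$ and $\phi(z)=c$. Differentiating $\zeta_F(z)=\xi(z,\phi(z))$ shows that it is nondegenerate exactly when $d\phi(z)$ is invertible.

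Let $X^*$ be the Baily--Borel compactification, with $X^*=X$ in the compact case. We recall from \cite{BB} that forms of sufficiently divisible weight are the sections of powers of an ample line bundle on $X^*$. Hence $U_F^*:=X^*\setminus\{F=0\}$ is affine, and $U_F^*=U_F$ for a cusp form.

This line bundle is trivialized by the unbounded realizations. Precisely, every $x\in X^*$ has a neighborhood $\mathcal{V}$ with the following property. There are an open subset of $\cB$ mapping onto $\mathcal{V}\cap X$ and a point $c\in\overline{\cB^*}$ such that, on this subset, a power of $F_c$ descends to a holomorphic function on $\mathcal{V}$ which represents the corresponding section. One takes $c=\bar e$ on the boundary component of $e$, and $c=0$ in the interior.

\begin{lemma}\label{lem-proper}
If points $x_n\in U_F$ converge to a zero $x\in X^*$ of $F$, then $|\zeta_F(x_n)|\to\infty$.
\end{lemma}

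\begin{proof}
Let $h=F_c^m$ be the holomorphic function on $\mathcal{V}$ just described, so that $h(x)=0$. The length of $\xi(\cdot,c)$ is bounded. By \eqref{zeta} it suffices to show that $|\partial\log h|(x_n)\to\infty$, and we may pass to subsequences.

Choose a resolution of $\mathcal{V}$ on which the preimage of $\{h=0\}\cup(\mathcal{V}\setminus X)$ is a normal crossing divisor. Lift the $x_n$ to a convergent sequence. In coordinates centered at its limit, the divisor is $w_1\cdots w_s=0$, and
\[
h=u\,w_1^{m_1}\cdots w_s^{m_s},\qquad u(0)\ne0,\quad m_1>0 .
\]
Fixing $w_2,\dots,w_N$ at their values for $x_n$ gives a holomorphic map from a fixed punctured disc to $X$. By the Schwarz lemma, the image of the vector $w_1\partial/\partial w_1$ has Bergman length $O(1/\log|w_1|^{-1})$, which tends to $0$. But the value of $\partial\log h$ on this vector tends to $m_1>0$.
\end{proof}

Lemma \ref{lem-proper} has two consequences. The graph $V_F$ of $\zeta_F$ is closed in $\cA$, so it is a system. Projection to the base identifies $Z_\infty(V_F)$, $\cC(V_F)$ and $\mu_{V_F}$ with $Z(F)$, $\cC_F$ and $\mu_F$. Secondly,
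\begin{equation}\label{compact}
\Gamma\backslash\cP\ \text{ is closed in }U_F\text{ and relatively compact in }U_F^* .
\end{equation}

\section{Distribution modulo the lattice}\label{sec-dist}

In this section we identify the limit distribution of the solutions of an arbitrary system. We use the following result of Gorodnik and Oh \cite{GO}. They prove it on the Furstenberg boundary, and we push it forward to $S$.

\medskip
\noindent{\bf Theorem B.} {\it Let $z_0\in\cB$ and $c\in S$. If $\nu$ is a bounded Borel function on $S$ which is continuous almost everywhere, then}
\[
\lim_{T\to\infty}\frac{\vol X}{\vol B_T}\sum_{\gamma\in\Gamma,\ \gamma z_0\in B_T}\nu(\gamma^{-1}c)=\int_S\nu\,dm_{z_0}.
\]

We also need that $\vol B_{T+\varepsilon}/\vol B_T\to e^{h\varepsilon}$ for a constant $h$; see \cite{Kn}.

\begin{theorem}\label{thm-dist}
For every system $V$, the measure $\mu_V$ is finite over compact subsets of $\cB$. For every $\psi\in C_c(X)$,
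\[
\lim_{T\to\infty}\frac{\vol X}{\vol B_T}\sum_{\xi(z,\infty)\in Z_\infty(V),\ z\in B_T}\psi(z)=\int_{\Gamma\backslash V}\psi\,d\mu_V .
\]
The limit is the same if the sum is restricted to points of $\cC(V)$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$. By a partition of unity, it is enough to consider $\psi=\sum_\gamma\psi_0\circ\gamma$, where $\psi_0\ge0$ is continuous and supported within distance $\varepsilon$ of a point $z_0$. Put
\[
\nu(c)=\sum_{\xi(z,c)\in Z_c(V)}\psi_0(z),\qquad c\in S .
\]
The part $L$ of $V\cap\cA_1$ over $\operatorname{supp}\psi_0$ is compact. The fibers of an analytic map on a compact semianalytic set have a bounded number of components \cite{BM}. Hence $\nu$ is bounded, and $\mu_V(L)<\infty$.

Let $E$ be the image under $\Phi$ of those points of $L$ at which $V$ is singular or $\Phi|_V$ is not locally biholomorphic. It is compact and lies in a countable union of complex submanifolds of positive codimension. Since $S$ is generic and real analytic, $E\cap S$ has measure zero. Outside $E$, the function $\nu$ is continuous by the inverse function theorem. Thus Theorem B applies to $\nu$.

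By equivariance, $\gamma^{-1}Z_\infty(V)=Z_{\gamma^{-1}\infty}(V)$. So the sum in the statement lies between
\[
\sum_{\gamma z_0\in B_{T-\varepsilon}}\nu(\gamma^{-1}\infty)\qquad\text{and}\qquad\sum_{\gamma z_0\in B_{T+\varepsilon}}\nu(\gamma^{-1}\infty).
\]
After normalization, its upper and lower limits are $e^{O(\varepsilon)}\int\nu\,dm_{z_0}$. On $\operatorname{supp}\psi_0$ we have $dm_z/dm_{z_0}=e^{O(\varepsilon)}$, so they are $e^{O(\varepsilon)}\int\psi_0\,d\mu_V$. The implied constants depend only on $\cD$. Summing over the partition and letting $\varepsilon\to0$ proves the formula. Restricting the sum to $\cC(V)$ changes $\nu$ only on $E$.
\end{proof}

\section{Existence of nondegenerate critical points}\label{sec-exist}

Theorem \ref{thm-dist} leaves open the possibility that $\mu_F=0$. We now exclude it.

\begin{lemma}\label{lem-P}
The set $\cP$ is not empty.
\end{lemma}

\begin{proof}
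If $F$ is a cusp form, then $\|F\|$ attains a positive maximum, and $\zeta_F=0$ there. So assume that $F$ is not a cusp form, and replace it by a power of sufficiently divisible weight.

{\bf Step 1.} We choose coordinates at a cusp.

Take a rational boundary component of least dimension on which $F$ does not vanish identically. The restriction $f_0$ of $F$ is a cusp form on it, or a constant if the component is a point. So its Petersson norm attains a positive maximum. After conjugating $\Gamma$ in $G$, we may assume that the component is $e+\cB_0$ for a tripotent $e$, and that the maximum is at $0\in\cB_0$. Then
\begin{equation}\label{f0}
f_0(0)\ne0,\qquad df_0(0)=0 .
\end{equation}

We recall the associated Siegel domain of the third kind from \cite{Loos,BB,AMRT}. Let $\C^N=E_2\oplus E_1\oplus E_0$ be the orthogonal Peirce decomposition, so that $\cB_0=\cB\cap E_0$. Let $\Omega$ be the self-dual cone of the real Jordan algebra with unit $e$ whose complexification is $E_2$. The map $\mathbf{c}_e$ sends $\cB$ onto
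\[
\{(u,v,t)\in E_2\times E_1\times\cB_0\mid y:=\operatorname{Re}(u-H_t(v,v))\in\Omega\},
\]
where $H_t$ is real bilinear. It sends $0$ to $(e,0,0)$, and its differential there is a positive scalar on each $E_j$.

The unipotent radical $W$ of the stabilizer of the component acts with Jacobian $1$. Its orbits are the level sets of $(y,t)$, and $\Gamma\cap W$ is cocompact in $W$. The dilations $a_s(u,v,t)=(su,\sqrt s\,v,t)$ belong to $G$. The function $f=F_{\bar e}\circ\mathbf{c}_e^{-1}$ is $(\Gamma\cap W)$-invariant and has a normally convergent Fourier--Jacobi expansion
\[
f(u,v,t)=f_0(t)+\sum_{0\ne\lambda\in\overline\Omega}f_\lambda(v,t)\,e^{-(\lambda,u)} .
\]

{\bf Step 2.} We maximize $|f|$ on the orbits of $W$.

Let $M(y)$ be the maximum of $|f|$ on the level set $(y,0)$. For a point $(u,v,0)$ of this level set and $y'\in\Omega$, the function $\sigma\mapsto f(u+\sigma y',v,0)$ is bounded on $\operatorname{Re}\sigma\ge0$. The Phragm\'en--Lindel\"of principle gives $M(y+y')\le M(y)$.

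Choose $w_s$ in a fixed compact subset of $W$ such that $M(se)$ is attained at $w_s(se,0,0)$, and set $f_s=f\circ w_s\circ a_s$. Then $(e,0,0)$ maximizes $|f_s|$ on the set where $t=0$ and $y\in e+\overline\Omega$. At this point, the derivative of $\log|f_s|$ vanishes in the directions $\operatorname{Im}u$ and $v$, and it is nonpositive in the directions of $\Omega$. By self-duality,
\[
\partial\log f_s(e,0,0)=-(T_s,du)+\ell_s(dt)
\]
with $T_s\in\overline\Omega$ and a linear form $\ell_s$. As $s\to\infty$, we have $f_s\to f_0$ locally uniformly. Hence $T_s\to0$ and $\ell_s\to0$ by \eqref{f0}.

{\bf Step 3.} We estimate $\zeta_F$.

Let $g_s\in G$ correspond to $w_sa_s$, which has constant Jacobian in the coordinates $(u,v,t)$. Apply \eqref{zeta} with $c=\bar e$ to the pull-back of $F$ by $g_s$. It gives $(g_s^*\zeta_F)(0)=\xi(0,\bar b_s)$, where
\[
b_s=(e-T_s')+t_s,\qquad T_s'\in\overline\Omega,\quad t_s\in E_0,\quad T'_s,t_s\to0 .
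\]
For large $s$ the eigenvalues of $e-T_s'$ lie in $[0,1]$. Therefore
\[
|b_s|_{\rm sp}=\max\bigl(|e-T_s'|_{\rm sp},|t_s|_{\rm sp}\bigr)\le1,
\]
that is, $g_s0\in\cP$.
\end{proof}

\begin{lemma}\label{lem-C}
The set $\cC_F$ is not empty.
\end{lemma}

\begin{proof}
Choose generators of the ideal of $U_F^*\setminus U_F$ in the affine variety $U_F^*$. Let $g_1,\dots,g_m$ consist of these generators and their products with the coordinates of a closed affine embedding. The function $\Psi=\sum|g_j|^2$ is continuous on $U_F^*$ and vanishes on $U_F^*\setminus U_F$. On $U_F$ it is positive and strictly plurisubharmonic.

By \eqref{compact} and Lemma \ref{lem-P}, the lift of $\Psi$ attains its maximum over $\cP$ at some $z_0\in\cP$. The maximum principle then shows that
\begin{equation}\label{nocurve}
\cP\text{ contains no germ of a complex curve through }z_0 .
\end{equation}

Suppose that $\phi(z_0)\notin S$. By (F3), $\phi(z_0)$ is the center of an affine disc in $\overline{\cB^*}$. The preimage of this disc is contained in $\cP$. Near $z_0$ it is defined by $N-1$ holomorphic equations, so it has positive dimension. This contradicts \eqref{nocurve}, and hence $\phi(z_0)\in S$.

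Again by \eqref{nocurve}, $z_0$ is isolated in its fiber. So $\phi$ is a finite open map near $z_0$, and its critical values there lie in a germ of a complex hypersurface. This hypersurface cannot contain the germ of the generic submanifold $S$. Thus some point of $S$ near $\phi(z_0)$ has a preimage at which $d\phi$ is invertible, and this preimage belongs to $\cC_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-location}]
Near each of its points, $\cC_F$ is the preimage of $S$ under a biholomorphism. Together with Lemma \ref{lem-C}, this gives (1). It also shows that $\cC_F$ is a generic submanifold and that $\mu_F$ gives positive mass to each of its nonempty open subsets.

Assertion (2) is Theorem \ref{thm-dist} for $V_F$. The nondegenerate critical points of $F$ lie in $\cC_F$, and the last sentence of Theorem \ref{thm-dist} shows that they are dense in it modulo $\Gamma$. Finally, a nonempty generic submanifold is contained in no proper analytic subset. This proves (3).
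\end{proof}

\section{Topological interpretation of the density}\label{sec-top}

Let $V$ be a system such that $\Gamma\backslash(V\cap\cA_1)$ is compact. Take $\psi=1$ on the projection of this set in Theorem \ref{thm-dist}. We find that $Z_\infty(V)$ has density
\[
\kappa(V):=\mu_V(\Gamma\backslash V)<\infty .
\]
In this section we compare $\kappa(V)$ with an intersection number.

Let $\Theta$ be a $G$-invariant Thom form of the vector bundle $\cA\to\cB$, supported near the zero section. It is a closed $2N$-form whose integral over each fiber is $1$. Such a form is obtained from the construction of Mathai and Quillen \cite{MQ} with the invariant connection, after a radial compression of the fibers. Set
\[
I(V)=\int_{\Gamma\backslash V}\Theta,\qquad M(V)=\int_{\Gamma\backslash V}\omega\wedge\beta^{N-1}.
\]
Thus $I(V)$ is the intersection number of $V$ with the zero section, which is not a complex submanifold of $\cA$. Below, $C$ denotes constants depending only on $\cD$.

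\begin{theorem}\label{thm-compare}
We have $|\kappa(V)-I(V)|\le C\,M(V)$.
\end{theorem}

The proof has two stages. First we move the boundary measures $m_z$ into the interior of $\cB^*$, and then we compare the resulting form with $\Theta$.

Fix a small Bergman ball $\cN$ about $0$ such that $\xi$ embeds a neighborhood of the closure of $\cN\times2\cB^*$ in $\cA$. Choose a smooth $G$-invariant function $\vartheta(z,z')\ge0$ such that $\vartheta(\cdot,0)$ has compact support in $\cN$ and $\int\vartheta(z,z')\,d\vol(z')=1$.

For $r\in\{\frac12,1\}$, let $m_{0,r}$ be the $K$-invariant probability measure on $rS$, and put $m_{g0,r}=g_*m_{0,r}$. Consider the averages
\[
m^\vartheta_{z,r}=\int_{\cB}\vartheta(z,z')\,m_{z',r}\,d\vol(z').
\]
These probability measures are invariant under the stabilizer of $z$. In particular $m^\vartheta_{z,1}=m_z$.

For $c_0\in S$, the measure $m^\vartheta_{z,1/2}$ is the image of $\vartheta(z,g0)\,dg$ under the submersion $G\to\cB^*$, $g\mapsto g\cdot(c_0/2)$. Hence it is smooth and compactly supported in $\cB^*$, and it depends smoothly on $z$. It defines a $G$-invariant $(N,N)$-form $\Theta_0$ on $\cB\times\cB^*$ involving only $dc$ and $d\bar c$. We transport $\Theta_0$ to $\cA$ by $\xi$ and extend it by zero.

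\begin{lemma}\label{lem-MA}
We have $\bigl|\kappa(V)-\int_{\Gamma\backslash V}\Theta_0\bigr|\le C\,M(V)$.
\end{lemma}

\begin{proof}
Pull back measures under $\Phi$ on the part of $V$ where $\Phi|_V$ is locally biholomorphic, and define
\[
n_r(z')=\int_V\vartheta(z,z')\,d(\Phi^*m_{z',r}).
\]
The measure $\vartheta(z,z')\,d(\Phi^*m_{z',r})\,d\vol(z')$ on $V\times\cB$ is $\Gamma$-invariant. We compute its mass modulo $\Gamma$ with a fundamental domain in either factor. This gives
\begin{equation}\label{unfold}
\int_Xn_1\,d\vol=\kappa(V),\qquad\int_Xn_{1/2}\,d\vol=\int_{\Gamma\backslash V}\Theta_0 .
\end{equation}

We estimate $n_1(0)-n_{1/2}(0)$. The function
\[
w_r(c)=\log\max(|c|^2_{\rm sp},r^2)
\]
is continuous and plurisubharmonic, and $(dd^cw_r)^N$ is the equilibrium measure of $r\overline{\cB^*}$. By Bedford and Taylor \cite{BT}, this probability measure is supported on the Shilov boundary $rS$. It is $K$-invariant, so it equals $m_{0,r}$.

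Let $V'=\xi^{-1}(V)\cap(\cN\times2\cB^*)$, a closed analytic subset of $\cN\times2\cB^*$. Since $w_r$ is locally bounded, the measure $(dd^cw_r)^N\wedge[V']$ does not charge nowhere dense analytic subsets of $V'$. It vanishes on every component on which the projection to $c$ has rank less than $N$, as one sees by smoothing $w_r$. Therefore it equals $\Phi^*m_{0,r}$.

Put $\psi=\vartheta(\cdot,0)$. The difference $w_1-w_{1/2}$ vanishes outside $\cB^*$, so $\psi\,(w_1-w_{1/2})$ has compact support in $\cN\times2\cB^*$. Integration by parts gives
\[
n_1(0)-n_{1/2}(0)=\sum_{j=0}^{N-1}\int_{V'}(w_1-w_{1/2})\,dd^c\psi\wedge(dd^cw_1)^j\wedge(dd^cw_{1/2})^{N-1-j}.
\]
Because $\psi$ depends only on $z$, we have $-C\omega\le dd^c\psi\le C\omega$. Now apply the Chern--Levine--Nirenberg inequality \cite[Ch.~III, \S3]{De} to the closed positive current $\omega\wedge[V']$. It bounds the mass on a compact set of the product of this current with the factors $dd^cw_r$, in terms of $\sup|w_r|$ and the mass of the current on a larger set. Thus
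\[
|n_1(0)-n_{1/2}(0)|\le C\int_{V\cap\{z\in\cN\}}\omega\wedge\beta^{N-1}.
\]
The constant does not depend on $V$. Applying the estimate to $g^{-1}V$ gives the same bound at $z'=g0$, with $g\cN$ in place of $\cN$. Its integral over $z'\in X$ is $C\vol(\cN)M(V)$, and \eqref{unfold} finishes the proof.
\end{proof}

\begin{lemma}\label{lem-Thom}
We have $\bigl|\int_{\Gamma\backslash V}\Theta_0-I(V)\bigr|\le C\,M(V)$.
\end{lemma}

\begin{proof}
We work on $\cB\times\cB^*$. Write $d=d_z+d_c$, and call the number of factors $dz_i,d\bar z_i$ in a form its \emph{horizontal degree}. Call a smooth form \emph{admissible} if it is $G$-invariant and its support meets $\{0\}\times\cB^*$ in a compact set.

Admissible forms correspond to compactly supported $K$-invariant forms on $\cB^*$ with values in the exterior algebra of $T_0^*\cB$. Consider an equation $d_c\alpha=\eta$ or $\bar\partial_c\alpha=\eta$ with $\eta$ admissible. If it has a compactly supported solution over $z=0$, then averaging over $K$ gives an admissible solution. Also, by Stokes' theorem, adding the differential of an admissible form to $\Theta$ does not change $I(V)$.

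Let $\Theta^{(j)}$ be the part of $\Theta$ of horizontal degree $j$. The forms $\Theta^{(0)}$ and $\Theta_0$ have the same integral over $\cB^*$. So $\Theta^{(0)}-\Theta_0=d_c\alpha$ with $\alpha$ admissible. After subtracting $d\alpha$ from $\Theta$, we may assume that $\Theta^{(0)}=\Theta_0$.

Next we normalize $\Theta^{(1)}$. For every holomorphic function $h$ on $\cB^*$,
\[
\int_{\cB^*}h\,\Theta_0(z,\cdot)=h(\bar z).
\]
At $z=0$ this follows from invariance under the circle, and in general from equivariance. The right side is antiholomorphic in $z$. Hence the coefficients of $\partial_z\Theta_0$ are compactly supported $(N,N)$-forms which annihilate all holomorphic functions.

By Serre duality on the Stein manifold $\cB^*$, these coefficients are $\bar\partial_c$-exact with compact support. So there is an admissible form $\eta$ with
\[
d_c\eta=\bar\partial_c\eta=-\partial_z\Theta_0,
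\]
each term of which has one factor $dz_i$, all $N$ factors $dc_i$, and $N-1$ factors $d\bar c_i$.

Since $d\Theta=0$, we have $d_c(\Theta^{(1)}-\eta-\bar\eta)=0$. As $H_c^{2N-1}(\cB^*)=0$, we can write $\Theta^{(1)}-\eta-\bar\eta=d_c\alpha'$ with $\alpha'$ admissible of horizontal degree one. After subtracting $d\alpha'$, we obtain
\[
\Theta=\Theta_0+\eta+\bar\eta+R,
\]
where $R$ is admissible and has horizontal degree at least two. None of these forms depends on $\Gamma$ or $V$.

The form $\eta$ has type $(N+1,N-1)$, so $\eta$ and $\bar\eta$ restrict to zero on $V$. At a smooth point of $V$, let $s$ be the norm of the projection from its tangent space, with the metric $\beta$, to the tangent space of $\cB$. Then, on $V$,
\[
|R|\le Cs^2\beta^N\le C\,\omega\wedge\beta^{N-1}.
\]
The constants are uniform because the support of $R$ is compact modulo $G$. Integration proves the lemma.
\end{proof}

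Lemmas \ref{lem-MA} and \ref{lem-Thom} together prove Theorem \ref{thm-compare}. What remains is to compute $I(V)$ and bound $M(V)$ in our two cases.

\begin{proof}[Proof of Theorem \ref{thm-number}]
As $F$ is a cusp form, $\Gamma\backslash\cP$ is compact by \eqref{compact}. Hence $\kappa(F)=\kappa(V_F)$ exists and is finite. It is positive by Lemma \ref{lem-C}. This proves (1).

{\bf Step 1.} We show that $I(V_F)=(-1)^N\chi(U_F)$.

The function $q=-\frac1k\log\|F\|^2$ is proper and bounded below on $U_F$, and its critical set is compact by \eqref{compact}. We have
\[
I(V_F)=\int_{U_F}(-\partial q)^*\Theta .
\]
This integral is unchanged if we perturb $q$ on a compact set to a Morse function. It is then the sum of the local degrees of $-\partial q$ at its zeros.

The isomorphism taking $\partial q$ to the gradient of $q$ is conjugate linear, so it multiplies orientations by $(-1)^N$. A critical point of Morse index $j$ therefore contributes $(-1)^{N+j}$. By Morse theory the sum is $(-1)^N\chi(U_F)$.

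{\bf Step 2.} We show that $M(V_F)\le(A+k)^{N-1}\vol X$.

Put $\theta=(A+k)\omega$ and
\[
v=\log\bigl(\|F\|^2(1+|\zeta_F|^2)\bigr).
\]
The product $F\zeta_F$ is smooth across the divisor of $F$. So $v$ is a continuous map from $X$ to $[-\infty,\infty)$. On $U_F$ we have $\theta+dd^cv=\zeta_F^*\beta\ge0$. Thus $v$ is $\theta$-plurisubharmonic on all of $X$.

Since $F$ is a cusp form, $\|F\|\to0$ at infinity in $X$. By Cauchy's estimates on unit balls, the same holds for $\|F\|\,|\zeta_F|$. Hence $v_L=\max(v,-L)$ is constant outside a compact set, and Stokes' theorem gives
\[
\int_{U_F\cap\{v>-L\}}\omega\wedge(\zeta_F^*\beta)^{N-1}\le\int_X\omega\wedge(\theta+dd^cv_L)^{N-1}=\int_X\omega\wedge\theta^{N-1}.
\]
Letting $L\to\infty$ proves the bound. Assertion (2) now follows from Theorem \ref{thm-compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bezout}]
In the realization $\cD$, the holomorphic coordinates on $\cA$ are $\tau$ and $p=\zeta+\partial\log\mathcal{K}$. By (F4), the set $\Phi^{-1}(\infty)$ is $\{p=0\}$.

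The zero section $\{p=\partial\log\mathcal{K}\}$ is totally real of maximal dimension, because $\omega>0$. So the transformation law of $P_i$ on it extends to all of $\cA$. Thus $P_i$ is a section of the pull-back of $K_X^{k_i}$ to $\Gamma\backslash\cA$, and
\[
V=\{P_1=\dots=P_N=0\}
\]
is a system, each of whose components has multiplicity one. The set $Z_\infty(V)$ consists of the isolated common zeros of the $f_i$. As $X$ is compact, it has density $\kappa(V)$.

The cycle $\Gamma\backslash V$ is dual to the Euler class of $\bigoplus_iK_X^{k_i}$. Since $\Theta$ is closed and compactly supported modulo $\Gamma$,
\[
I(V)=\int_{\Gamma\backslash\cA}\Theta\wedge\prod_i(k_i\omega)=\vol X\prod_ik_i .
\]

On the compact K\"ahler manifold $\Gamma\backslash\bar\cA$, the hyperplane at infinity has class $\beta-A\omega$. So $P_i$ defines an effective divisor $D_i$ of class $k_i\omega+d_i(\beta-A\omega)$. Intersect with $D_1,\dots,D_N$ in turn, discarding at each step the components contained in the next divisor. Every component of $V$ survives, because it has the expected dimension. As $\omega\ge0$ and $\beta>0$, we obtain
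\[
M(V)\le\int_{\Gamma\backslash\bar\cA}\omega\wedge\beta^{N-1}\wedge\prod_i(k_i\omega+d_i\beta).
\]
Expand the product. The coefficient of $k_1\cdots k_N$ is zero because $\omega^{N+1}=0$. By $G$-invariance, each of the other integrals is at most $C\vol X$. Hence
\[
M(V)\le C\Bigl(\prod_i(k_i+d_i)-\prod_ik_i\Bigr)\vol X,
\]
and Theorem \ref{thm-compare} gives the result.
\end{proof}

\end{document}
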